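\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ext}[1]{#1\langle t\rangle}

\title{Categorical Equivalence for Fields and Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morita equivalent theories have equivalent categories of models. Barrett and Halvorson asked for a general condition under which the converse is true. We prove the converse whenever one of the two theories is the complete theory of a henselian field of characteristic zero, of the real exponential field, or of a classical geometry such as Euclidean space or Minkowski spacetime. The other theory may be any first-order theory with finitely many sorts. In particular, the theories of the real, complex and $p$-adic numbers are each determined by their bare categories of models. An example with symmetry group $U(5)$ shows that our hypothesis on geometries cannot be dropped.
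\end{abstract}

\section{Introduction}

There are two familiar ways to argue that a pair of theories say the same thing. One can show that each defines the vocabulary of the other, sorts included, or one can show that their categories of models are equivalent. Barrett and Halvorson (2016) called the first relation \textit{Morita equivalence} and proved that it is strictly stronger than the second, \textit{categorical equivalence}. It is the second that philosophers of physics are usually in a position to check, so it matters how much is lost by relying on it.\footnote{See Weatherall (2021) for doubts about the criterion.} Their paper therefore closes by asking for a general property $\mathfrak P$ such that categorically equivalent theories with $\mathfrak P$ are Morita equivalent.

They suggested that finiteness of the signature might be such a property. Andr\'eka et al.\ (2024) showed that it is not, even for complete theories. Most of the positive results in the literature equip the models with ultraproducts or a topology, or else restrict the functors that are allowed.\footnote{See Makkai (1987), Awodey and Forssell (2013), Hudetz (2019), Ben Yaacov (2022), and Andr\'eka et al.\ (2024).} The closest earlier result about the bare category is due to Lascar (1982), who recovered an $\aleph_0$-categorical theory from its category of models under a finiteness condition on its Galois groups.\footnote{Bodirsky et al.\ (2018) show why a condition of this kind is needed. For the related problem of recovering a saturated structure from its automorphism group, see the survey by Lascar (2002), and Evans and Lascar (1997) for the complex field.} But an $\aleph_0$-categorical theory cannot interpret an infinite field. That result is therefore silent about the real numbers, about Euclidean geometry, and about any theory of spacetime that uses coordinates.

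This paper answers the question for theories of that kind. Say that $T_1$ is \textbf{determined by its category of models} if, for every theory $T_2$, every equivalence $\Mod(T_1)\to\Mod(T_2)$ is induced by a Morita equivalence. We will prove that the following theories have this property.
\begin{itemize}
\item The complete theory of any henselian field of characteristic zero (Theorem 5.1). This class includes $\R$, $\mathbb C$, $\mathbb Q_p$, the Laurent series fields $k((s))$ over arbitrary fields $k$ of characteristic zero, and every infinite field of characteristic zero and finite dp-rank.
\item The theory of the real exponential field (Theorem 5.2).
\item The theory of any real Klein geometry whose group acts faithfully on its Lie algebra (Theorem 6.1). This class includes Euclidean, hyperbolic and projective geometry, and Minkowski and Galilean spacetime.
\end{itemize}
One may thus take $\mathfrak P$ to say that \textit{one} of the two theories is on this list. The other need not be assumed to be complete, to be countable, or to mention a field.

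All three results rest on Theorem 4.1, which says that under four conditions a field definable in $T_1$ must reappear as a definable field in $T_2$. The obstacle is that a category of models knows the complete types of a theory but does not, in general, know which sets of types are cut out by formulas. We get around this by expressing the field operations through finitely many complete types, using only conjunction and existential quantification. Compactness can then be applied in $T_2$ to relations that came from $T_1$.

\section{Preliminaries}

We work in many-sorted first-order logic. Signatures have finitely many sorts and are otherwise arbitrary, and the signatures of theories being compared are taken to be disjoint.\footnote{The restriction on sorts is needed because a Morita equivalence has only finitely many steps. A theory with a sort for every power $\R^n$ has the same category of models as the real field, but its sorts cannot all be built from $\R$ in finitely many steps.} The arrows of $\Mod(T)$ are the elementary embeddings.

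\subsection{Definable sets}

We use standard model theory as in Tent and Ziegler (2012). A set is \textbf{definable} in $A$ if it is definable with parameters in the structure $A^\eq$ of imaginaries, and \textbf{0-definable} if no parameters are needed. A structure is 0-definable in $A$ if its sorts, relations and functions are. Definable closure, written $\dcl$, is taken in $A^\eq$.

Fix an uncountable regular cardinal $\lambda$ larger than the signatures under discussion. \textbf{Small} means of cardinality less than $\lambda$. A \textbf{universal domain} is a $\lambda$-saturated and strongly $\lambda$-homogeneous structure. Every complete theory has one. A set of tuples of a fixed small length is \textbf{type-definable} over a small set $C$ if it is defined by a set of formulas with parameters in $C$. Let $A$ be a universal domain, $G$ its automorphism group, and $G_C$ the pointwise stabilizer of $C$. We will use the following standard facts.
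\begin{itemize}
\item[(F1)] The $G_C$-orbits of small tuples are the complete types over $C$. The fixed points of $G_C$ form $\dcl(C)$, and a $G_C$-invariant definable set is definable over $C$.
\item[(F2)] The sets type-definable over $C$ are closed under products, intersections and projections. If $X$ is such a set, then any first-order condition that holds of all tuples from $X$ holds of all tuples from some $C$-definable set containing $X$.
\item[(F3)] If a function into a sort of $A^\eq$ has a graph that is type-definable over $C$, then it is the restriction of a $C$-definable function.
\item[(F4)] Let $E$ be an equivalence relation on $X$, and suppose that $E$ and $X^2-E$ are type-definable over $C$. Then $E$ is the kernel on $X$ of a $C$-definable function from finitely many coordinates into a sort of $A^\eq$.
\end{itemize}

\subsection{Morita equivalence}

A \textbf{Morita extension} of a theory adds explicitly defined predicates, functions and constants, together with new sorts defined as products, coproducts, subsorts or quotients of old ones. Two theories are \textbf{Morita equivalent} if finitely many such extensions turn them into logically equivalent theories.

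We rely on Theorems 4.1--4.3 and 5.1 of Barrett and Halvorson (2016). These show that a Morita extension is conservative, that its formulas translate back into the old signature, and that forgetting the new symbols is an equivalence of categories. It follows that a Morita extension of a complete theory is complete. It also follows that a Morita equivalence between $T_1$ and $T_2$ yields an equivalence $\Mod(T_1)\to\Mod(T_2)$, by expanding a model and then forgetting. A functor is \textbf{induced} by the Morita equivalence if it is naturally isomorphic to this one.

The following version of the usual link with bi-interpretability is the one we need.

\begin{lemma}
Let $B$ be a universal domain and $A$ an infinite structure that is 0-definable in $B$. Suppose that (i) every relation on $A$ that is 0-definable in $B$ is 0-definable in $A$, and (ii) $B\subset\dcl(A)$. Then $\Th(B)$ and $\Th(A)$ are Morita equivalent, and the interpretation of $A$ in $B$ gives the induced functor.
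\end{lemma}

\begin{proof}
Each sort $S$ of $A$ is a quotient of a 0-definable subset $D_S$ of a product of sorts of $B$. By (ii) and saturation, each sort $S$ of $B$ is covered by finitely many 0-definable partial functions on products of sorts of $A$. These can be merged into one function, using equalities among extra variables to distinguish cases. So $S$ is likewise a quotient of a 0-definable subset $D_S$ of a product of sorts of $A$.

Let $C$ be the structure whose sorts are those of $A$ and $B$, the sets $D_S$, and the binary products needed to form them. Its symbols are those of $A$ and $B$, together with the projections, inclusions and quotient maps. We can build $C$ from $A$ by finitely many Morita extensions. First add $D_S$ and then $S$, for each sort $S$ of $B$. Next add the remaining products and subsorts, and finally the remaining symbols. The required definitions exist by (i), since every 0-definable relation of $B$ pulls back along the quotient maps to a relation on $A$. The same procedure, with the roles reversed, builds $C$ from $B$. Both chains end in complete theories that are true in $C$.
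\end{proof}

\section{Categorical equivalence}

From now on $T_1$ is a complete theory with infinite models, $T_2$ is any theory, and $F:\Mod(T_1)\to\Mod(T_2)$ is an equivalence. Let $A$ be a universal domain for $T_1$ and let $B=FA$. The group $G$ of automorphisms of $A$ acts on $B$ through $F$, and it is the full automorphism group of $B$.

\subsection{Matched pairs}

The first lemma is essentially due to Lascar (1982).\footnote{See also Campion et al.\ (2021).}

\begin{lemma}
The theory $T_2$ is complete and $B$ is a universal domain. For every small $M\prec A$ there is a small $N\prec B$ with $G_M=G_N$, and conversely.
\end{lemma}

\begin{proof}
Directed colimits of models are computed as unions. A model $M$ is small if and only if every arrow from $M$ to the colimit of a $\lambda$-directed diagram factors through a term of the diagram. (For the ``if'' direction, write $M$ as the union of its small elementary submodels.) So $F$ preserves and reflects smallness.

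Every small model has an arrow to $A$, and any two arrows from the same small model to $A$ differ by an automorphism of $A$. Both properties pass to $B$. The first shows that $T_2$ is complete. A type over a small $N\prec B$ is realized in a small extension of $N$, which we can map into $B$ and then move so that the map fixes $N$. So $B$ is $\lambda$-saturated. A small partial elementary map of $B$ therefore extends to a small elementary submodel, and hence to an automorphism.

Finally, if $i:M\to A$ is an inclusion, then $G_M=\{g:g\circ i=i\}$, so we can take $N$ to be the image of $Fi$. The converse is proved in the same way.
\end{proof}

We call such an $(M,N)$ a \textbf{matched pair}. By (F1), matching preserves inclusions. Hence every small subset of $A\cup B$ is contained in a matched pair.

\begin{lemma}
Let $(M,N)$ be a matched pair, or let $M=N=\emptyset$. Suppose that $Z\subset A^\eq$ is $G_M$-invariant and that $\iota:Z\to B^\eq$ is injective and $G_M$-equivariant. If $A\subset\dcl(M\cup Z)$, then $B\subset\dcl(N\cup\iota Z)$.
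\end{lemma}

\begin{proof}
Given $b\in B$, take a matched pair $(M',N')$ with $b\in N'$, and a small $C\subset Z$ with $M'\subset\dcl(M\cup C)$. An automorphism that fixes $N\cup\iota C$ fixes $M\cup C$. So it fixes $M'$, and therefore $b$.
\end{proof}

\begin{lemma}
Let $Z_1$ and $Z_2$ be structures that are 0-definable in $A$ and $B$, respectively. A $G$-equivariant isomorphism $\iota:Z_1\to Z_2$ gives rise to isomorphisms $Z_1(M)\cong Z_2(FM)$ that are natural in $M\in\Mod(T_1)$.
\end{lemma}

\begin{proof}
For small $M$, choose $i:M\to A$. The arrows $i$ and $Fi$ identify $Z_1(M)$ and $Z_2(FM)$ with the fixed points of $G_{iM}$ in $Z_1$ and $Z_2$. So $\iota$ restricts to an isomorphism between them. By equivariance this does not depend on $i$, and it is therefore natural in $M$. Both functors preserve directed colimits, so the isomorphism extends to all models.
\end{proof}

\subsection{A criterion}

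These lemmas reduce our problem to one about the group $G$.

\begin{prop}
The functor $F$ is induced by a Morita equivalence if and only if $A$ is $G$-equivariantly isomorphic to a structure $A'$ that is 0-definable in $B$.
\end{prop}

\begin{proof}
The condition is necessary because the sorts added by Morita extensions are imaginary sorts. Suppose that it holds. A relation $R$ on $A'$ that is 0-definable in $B$ is $G$-invariant. So a tuple in $R$ and a tuple outside $R$ have different types in the structure $A'$. Every formula of $A'$ defines a 0-definable set in $B$, so two applications of compactness in $B$ yield a formula of $A'$ that defines $R$. Lemma 3.2 gives $B\subset\dcl(A')$. By Lemma 2.1 the theories are Morita equivalent, and the induced functor $\Mod(T_2)\to\Mod(T_1)$ is $N\mapsto A'(N)$. By Lemma 3.3 this functor is inverse to $F$ up to natural isomorphism.
\end{proof}

Interpretations compose. Proposition 3.1 therefore also shows that if $T_1$ is determined by its category of models, then so is every theory Morita equivalent to $T_1$.

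\section{Coordinate fields}

\subsection{Four conditions}

We now isolate the features of a field that will make it visible in the category of models.

\begin{definition}
Let $T$ be a complete $\Sigma$-theory and $K$ an infinite field that is 0-definable in $T$. We call $K$ a \textbf{coordinate field} for $T$ if the following hold for every model $M$.
\begin{itemize}
\item[(C1)] Every sort of $M$ is the image of a subset of some $K^n$ under a definable function.
\item[(C2)] No definable function maps a subset of $K^n$ onto $K^{n+1}$, for any $n$.
\item[(C3)] The identity is the only definable automorphism of $K$.
\item[(C4)] There is an elementary extension $\ext M$ of $M$, of cardinality at most $|M|+|\Sigma|$, with a distinguished element $t\in K(\ext M)$. The additive group of $K(M)$ acts on $\ext M$ by automorphisms $\tau_c$ that fix $M$ pointwise and satisfy $\tau_c(t)=t+c$. Moreover, $M\mapsto\ext M$ is a functor. For each arrow $f:M\to M'$, the arrow $\ext f$ extends $f$, sends $t$ to $t$, and satisfies $\ext f\circ\tau_c=\tau_{f(c)}\circ\ext f$.
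\end{itemize}
\end{definition}

Condition (C2) excludes definable space-filling curves. Condition (C4) says that one can adjoin an element at infinity which looks the same after it has been translated.

\begin{example}
Let $T$ be a complete o-minimal expansion of the theory of real closed fields, and let $K$ be the underlying field.\footnote{See van den Dries (1998) for o-minimality and for the facts about dimension used here and in Section 6.} Condition (C1) is trivial, and (C2) holds because definable functions do not increase dimension. The fixed field of a definable automorphism is an infinite definable set, so it contains an interval and is the whole field. This gives (C3). For (C4), let $\ext M$ be the model generated under definable functions by $M$ and an element $t>M$. All elements greater than $M$ have the same type over $M$. The maps $\tau_c$ and $\ext f$ therefore exist and are unique, and uniqueness gives the required identities.
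\end{example}

We call a field \textbf{henselian} if it is elementarily equivalent to a field that carries a nontrivial henselian valuation.\footnote{Such fields are also called $t$-henselian. The valuation is not part of the signature.} Real closed and algebraically closed fields of characteristic zero are henselian in this sense, as are $\mathbb Q_p$, its algebraic extensions, and all Laurent series fields. The following is proved in the appendix.

\begin{prop}
A henselian field of characteristic zero is a coordinate field for its own theory in the signature of rings.
\end{prop}

We can now state the central result.

\begin{theorem}
Let $K$ be a coordinate field for $T_1$. Then there is a field $L$ that is 0-definable in $B$ and a $G$-equivariant field isomorphism $K\to L$. Consequently $K(M)\cong L(FM)$, naturally in $M$.
\end{theorem}

The rest of this section is devoted to the proof. We begin with a way of applying compactness in $B$ to sets that come from $A$.

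\subsection{Closed relations}

Fix a matched pair $(M,N)$ and let $H=G_M=G_N$. By (C1) we have $A\subset\dcl(M\cup K)$.

A \textbf{chart} for an $H$-set $Z$ is an $H$-equivariant surjection $X\to Z$, where $X$ is a set of small tuples of $B$, and where both $X$ and the kernel of the map are type-definable over $N$. Suppose that $Z_1,\ldots,Z_n$ have been given charts. A relation on $Z_1\times\ldots\times Z_n$ is \textbf{closed} if its preimage in $X_1\times\ldots\times X_n$ is type-definable over $N$.

Equality is closed. By (F2), any relation obtained from closed relations by conjunction and existential quantification is closed. Furthermore, \textit{every $H$-orbit is closed}. Indeed, its preimage consists of the tuples that are equivalent, under the kernels of the charts, to a member of a single $H$-orbit in $X_1\times\ldots\times X_n$, and that orbit is a complete type over $N$.

Let $\Omega$ be the set of elementary embeddings $x:\ext M\to A$ that fix $M$ pointwise, and write $|x|=x(t)\in K$. The group $H$ acts transitively on $\Omega$. The stabilizer of $x$ is the pointwise stabilizer of its image, which by Lemma 3.1 is $G_{N'}$ for some small $N'$ with $N\prec N'\prec B$. So $\Omega$ is isomorphic to the $H$-orbit of an enumeration of $N'$, and we use this isomorphism as its chart.

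Suppose that $M\prec M'\prec A$ with $M'$ small, and let $i:M\to M'$ be the inclusion. By saturation there is an elementary embedding $j:\ext{M'}\to A$ that fixes $M'$ pointwise. For $c\in K(M')$ we define
$$
j_c=j\circ\tau_c\circ\ext i\in\Omega .
$$
Note that $|j_c|=j(t)+c$.

\begin{lemma}
The set $Q=\{|x|:x\in\Omega\}$ is an $H$-orbit, and $K=Q-Q$. Likewise, for every small $M'\prec A$ there is a $G_{M'}$-orbit $Q'$ with $K=Q'-Q'$.
\end{lemma}

\begin{proof}
Any $c\in K$ lies in $K(M')$ for some small $M'$, and then $c=|j_c|-|j_0|$. The second claim is the first with a different model in place of $M$.
\end{proof}

The next lemma is the key step. An equation between sums can hold among tuples of infinitely many different types, but it can always be verified by translating an element at infinity, and each translation has one fixed type.\footnote{Recovering a group from its action on generic elements is an idea that goes back to Weil (1955).}

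\begin{lemma}
For every $n$, the relation $|x_1|+\ldots+|x_n|=|y_1|+\ldots+|y_n|$ on $\Omega$ is closed.
\end{lemma}

\begin{proof}
Let $P=\ext M$, with distinguished element $t$. Apply (C4) again to obtain an extension $P^+$ of $P$, and call its distinguished element $t'$. Let $\alpha:P\to P^+$ be the inclusion, and let $\beta:P\to P^+$ be the result of applying the functor of (C4) to the inclusion $M\to P$. Since $t\in K(P)$, we also have the automorphism $\tau_t$ of $P^+$. The three arrows $\alpha$, $\beta$ and $\tau_t\beta$ send $t$ to $t$, $t'$ and $t'+t$, respectively. Let $R\subset\Omega^3$ consist of all triples
$$
(k\alpha,\ k\beta,\ k\tau_t\beta)
$$
where $k:P^+\to A$ is an elementary embedding that fixes $M$ pointwise. Any two such $k$ differ by an element of $H$. So $R$ is an $H$-orbit, and it is closed. Note that $R(x,u,v)$ implies $|v|=|u|+|x|$.

Let $M'$ and $j$ be as above, let $c\in K(M')$, and suppose that the image of $x\in\Omega$ is contained in $M'$. We claim that
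\begin{equation}
\label{step}
R(x,\ j_c,\ j_{c+|x|}).
\end{equation}
Regard $x$ as an arrow $P\to M'$, so that $\ext x$ is an arrow $P^+\to\ext{M'}$, and put $k=j\circ\tau_c\circ\ext x$. Then $k\alpha=x$, because $j\tau_c$ fixes $M'$. Functoriality gives $\ext x\circ\beta=\ext i$, so $k\beta=j_c$. Finally $\ext x\circ\tau_t=\tau_{|x|}\circ\ext x$, so $k\tau_t\beta=j_{c+|x|}$. This proves \eqref{step}.

It now suffices to show that the equation in the lemma holds if and only if there are $u_0,\ldots,u_n,v_0,\ldots,v_n\in\Omega$ such that
$$
u_0=v_0\ \land\ u_n=v_n\ \land\ \bigwedge_{m=1}^n\big(R(x_m,u_{m-1},u_m)\land R(y_m,v_{m-1},v_m)\big).
$$
If there are, then both sums equal $|u_n|-|u_0|$. Conversely, suppose that the sums are equal. Choose $M'$ to contain the images of all the $x_m$ and $y_m$, and put $u_m=j_{|x_1|+\ldots+|x_m|}$ and $v_m=j_{|y_1|+\ldots+|y_m|}$. These satisfy the condition by \eqref{step}.
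\end{proof}

\subsection{Three steps}

We will first find a type-definable copy of $K$ in $B$, then show that this copy is definable, and finally remove the parameters.

\begin{prop}
There is an $H$-equivariant field isomorphism $\iota:K\to L$, where $L$ is a subset of a sort of $B^\eq$ that is type-definable over $N$, and the operations of $L$ are restrictions of $N$-definable functions.
\end{prop}

\begin{proof}
The map $\Omega^2\to K$ given by $(x,y)\mapsto|x|-|y|$ is surjective by Lemma 4.1, and its kernel is closed by Lemma 4.2 with $n=2$. It therefore provides a chart $X\to K$. With respect to this chart, the graphs of addition and subtraction are closed by Lemma 4.2 with $n=3$.

We next show that the graph of multiplication is closed. Choose $a\in Q$ and a small $M'$ with $M\prec M'\prec A$ and $a\in K(M')$. Let $Q'$ be as in Lemma 4.1, choose $b\in Q'$, and let $O$ be the $H$-orbit of $(a,b,ab)$. Every member of $O$ has the form $(u,v,uv)$ with $u\in Q$, and $O$ contains $(a,v,av)$ for every $v\in Q'$. Since $K=Q'-Q'$ and $H$ is transitive on $Q$, the relation ``$u\in Q$ and $w=uv$'' is equivalent to
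$$
\exists v_1 v_2 w_1 w_2\,\big(O(u,v_1,w_1)\land O(u,v_2,w_2)\land v=v_1-v_2\land w=w_1-w_2\big).
$$
So this relation is closed. For arbitrary $u$, we have $w=uv$ if and only if there are $u_1,u_2\in Q$ with $u=u_1-u_2$ and $w=u_1v-u_2v$. So multiplication is closed.

The set $\{1\}$ is an orbit, and $u\neq v$ if and only if $\exists w\,((u-v)w=1)$. Hence \textit{in}equality is closed as well. By (F4), the chart $X\to K$ has the same kernel as some $N$-definable function $f$. Put $L=f(X)$ and let $\iota:K\to L$ be the resulting bijection. Transport the field operations along $\iota$. Their graphs, including that of division, are type-definable over $N$, so (F3) applies.
\end{proof}

The second step uses (C2). If $L$ were not definable, one could use elements just outside $L$ to pack infinitely many elements of $L$ into a single element of $B^\eq$.

\begin{prop}
The field $L$ is definable over $N$.
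\end{prop}

\begin{proof}
Let $S$ be the sort containing $L$, and extend the field operations to total $N$-definable functions on $S$. Let $\mathcal X$ be the collection of $N$-definable subsets of $S$ that contain $L$. Suppose for contradiction that $L\notin\mathcal X$.

We claim that for each $X\in\mathcal X$ there are $b\in S$ and $X'\in\mathcal X$ such that $(c,y)\mapsto cb+y$ is an injection $L\times X'\to X$. For all $z,c,c',y,y'\in L$ we have $cz+y\in X$, and also
$$
cz+y=c'z+y'\ \longrightarrow\ \big((c,y)=(c',y')\big)\lor\big(c\neq c'\land z=(y'-y)/(c-c')\big).
$$
By (F2), both conditions hold for all elements of some $X''\in\mathcal X$. Choose $b\in X''-L$. When $z=b$ and $c,c',y,y'\in L$, the second disjunct is impossible, since it would put $b$ in $L$. So $(c,y)\mapsto cb+y$ is an injection $L\times L\to X$. By (F2) again, it is an injection $X'\times X'\to X$ for some $X'\in\mathcal X$. This proves the claim.

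Iterating the claim gives sets $X_n\in\mathcal X$ and elements $b_n$ such that $(c,y)\mapsto cb_n+y$ is an injection $L\times X_{n+1}\to X_n$ for each $n$. Choose a matched pair $(M',N')$ with $N\subset N'$ and with every $b_n$ in $\dcl(N')$.

A finite union of definable images of subsets of $K^k$ is a definable image of a subset of $K^{k+1}$. So by (C2) and saturation, for each $k$ there is a tuple in $K^{k+2}$ that is not contained in $\dcl(M'\bar a)$ for any $\bar a\in K^k$. Concatenating these tuples, we get a sequence $c_0,c_1,\ldots$ in $K$ that is not contained in $\dcl(M'\bar a)$ for any finite tuple $\bar a$ from $K$.

Now consider the conditions
$$
w_n\in X_n,\qquad w_n=\iota(c_n)\,b_n+w_{n+1}\qquad(n\in\mathbb N).
$$
Any finite number of them can be satisfied, by choosing some late $w_m$ in $L$ and working backwards. By saturation they have a common solution. Lemma 3.2 gives a finite tuple $\bar a$ from $K$ with $w_0\in\dcl(N\cup\iota\bar a)$. Suppose that $g\in G_{M'}$ fixes $\bar a$. Then $g$ fixes $w_0$ and every $b_n$, and it preserves $L$ and every $X_n$. If $g$ fixes $w_n$, then by injectivity it fixes $\iota(c_n)$ and $w_{n+1}$. So $g$ fixes every $c_n$. Hence every $c_n$ lies in $\dcl(M'\bar a)$, a contradiction.
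\end{proof}

Before taking the third step we need one more lemma.

\begin{lemma}
Let $(M',N')$ be a matched pair. Every $G_{M'}$-equivariant homomorphism from the additive group of $K$ to a group definable in $A$ over $M'$ is definable. The same holds in $B$, with $N'$ in place of $M'$, for any $N'$-definable field that is $G_{M'}$-equivariantly isomorphic to $K$.
\end{lemma}

\begin{proof}
In both cases Lemma 4.1 shows that the domain is $Q'-Q'$ for a single orbit $Q'$. The graph of the homomorphism over $Q'$ is again an orbit, so it is type-definable. The whole graph consists of the pairs $(x-y,uv^{-1})$ with $(x,u)$ and $(y,v)$ in this orbit. It is therefore type-definable, and (F3) applies.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Let $\iota:K\to L$ be as in Propositions 4.2 and 4.3. For $g\in G$, put $\iota_g=g\iota g^{-1}$. This is a field isomorphism $K\to gL$, and it is equivariant under $G_{gM}$. By Lemma 4.3, each map $\iota_{g'}\iota_g^{-1}:gL\to g'L$ is definable in $B$. A definable automorphism of $gL$ corresponds under $\iota_g$ to an automorphism of $K$ that is equivariant under the stabilizer of some small model. By Lemma 4.3 and (C3), it is the identity. So $\iota_{g'}\iota_g^{-1}$ is the \textit{only} definable isomorphism $gL\to g'L$.

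Let $d$ be a finite tuple over which the field $L$ is defined, and write $L_{d'}$ for the structure that the same formulas define over $d'$. By saturation, there are finitely many formulas whose instances provide an isomorphism $L_{d'}\to L_{d''}$ for all $d',d''$ in the orbit $Gd$. Write $(d',x)\sim(d'',y)$ if some instance of one of these formulas defines an isomorphism $L_{d'}\to L_{d''}$ that takes $x$ to $y$. This relation is 0-definable.

For parameters in $Gd$, uniqueness shows that $\sim$ defines one isomorphism between each pair of fields, and that these isomorphisms are compatible with composition. By (F2), the same is true for parameters in some 0-definable set $D\supset Gd$. Hence
$$
L^*=\{(d',x):d'\in D,\ x\in L_{d'}\}/\!\sim
$$
is a 0-definable field, and the map sending $c$ to the class of $(d,\iota c)$ is an isomorphism $K\to L^*$. It is $G$-equivariant, because
$$
g(d,\iota c)=(gd,\iota_g(gc))\sim(d,\iota(gc)).
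$$
So $L^*$ is the required field. The last sentence of the theorem follows from Lemma 3.3.
\end{proof}

\section{Fields}

When the coordinate field is all that $T_1$ talks about, Theorem 4.1 recovers the entire theory.

\begin{theorem}
The complete theory of a henselian field of characteristic zero is determined by its category of models.
\end{theorem}

\begin{proof}
Proposition 4.1 and Theorem 4.1 show that $A$ is $G$-equivariantly isomorphic to a field that is 0-definable in $B$. Now apply Proposition 3.1.
\end{proof}

The hypothesis can be replaced by a purely model-theoretic one. Johnson (2020) proved that an infinite field of finite dp-rank is algebraically closed, is real closed, or carries a nontrivial henselian valuation.\footnote{Shelah's conjecture asserts the same, with ``separably closed'' for ``algebraically closed,'' of every infinite field without the independence property. If it is true, Corollary 5.1 extends to all such fields of characteristic zero.}

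\begin{corollary}
The complete theory of an infinite field of characteristic zero and finite dp-rank is determined by its category of models.
\end{corollary}

Theorem 4.1 also applies when the field carries further structure.

\begin{theorem}
Let $T_1$ be a complete o-minimal expansion of the theory of real closed fields, and let $F:\Mod(T_1)\to\Mod(T_2)$ be an equivalence. Then $T_2$ is Morita equivalent to an o-minimal expansion of the theory of real closed fields, in such a way that $F$ preserves the underlying fields up to natural isomorphism. If $T_1$ is the theory of $(\R,+,\cdot,<,\exp)$, then $F$ is induced by a Morita equivalence.
\end{theorem}

\begin{proof}
Let $\iota:K\to L$ be given by Example 1 and Theorem 4.1. Lemma 3.2 shows that $B\subset\dcl(L)$. By Lemma 2.1, $T_2$ is Morita equivalent to the theory of $L$ with a predicate for each relation that is 0-definable in $B$. Let $(M,N)$ be a matched pair, and let $D\subset L$ be definable over $N$. Then $\iota^{-1}D$ is $G_M$-invariant. Since $T_1$ is o-minimal, membership in $D$ depends only on how an element is ordered relative to $L(N)$. By compactness, $D$ is a finite union of points and intervals. This proves the first claim.

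The real exponential field is o-minimal (Wilkie 1996). The function $\iota\circ\exp\circ\,\iota^{-1}$ is a $G$-equivariant homomorphism from the additive to the multiplicative group of $L$. It is definable by Lemma 4.3, and 0-definable by (F1). The order is definable from the field operations. So Proposition 3.1 applies.
\end{proof}

\section{Geometries}

\subsection{Klein geometries}

A geometry differs from its coordinate field in having no preferred coordinate system. Let $\Gamma$ be a group of matrices that is defined without parameters in the theory of real closed fields. The \textbf{Klein geometry} $T_\Gamma$ is the two-sorted theory of a real closed field $K$ and a set $Y$ on which $\Gamma(K)$ acts simply transitively from the right. The elements of $Y$ should be thought of as the admissible coordinate systems. Once a point of $Y$ has been named, a model of $T_\Gamma$ is just a real closed field in another notation. So $T_\Gamma$ is complete.

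\begin{example}
In a model of Tarski's $n$-dimensional Euclidean geometry, with $n\geq2$, the ratios of directed segments form a real closed field $K$. The Cartesian frames form a set $Y$ on which the group $\Gamma(K)$ of similarities acts simply transitively. Points are recovered as the elements of $(Y\times K^n)/\Gamma(K)$, and betweenness and congruence are definable in coordinates (Schwabh\"auser et al.\ 1983). By Lemma 2.1, Euclidean geometry is Morita equivalent to $T_\Gamma$. Taking $\Gamma$ to be the Poincar\'e group or the Galilei group instead gives the theory of the inertial frames of Minkowski or Galilean spacetime.\footnote{Madar\'asz et al.\ (2025) compare geometries of this kind by means of their automorphism groups. They consider geometries on the same set of points over the same field, whereas here the second theory is arbitrary.}
\end{example}

\begin{theorem}
If the Lie group $\Gamma(\R)$ acts faithfully on its Lie algebra, then $T_\Gamma$ is determined by its category of models.
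\end{theorem}

The hypothesis says that only the identity commutes with the whole identity component. It holds for the Euclidean, Poincar\'e and Galilei groups: an affine map that commutes with all translations is a translation, and no nonzero translation commutes with all rotations and boosts. It also holds for the groups $PGL_n$ of projective geometry and $PO(n,1)$ of hyperbolic geometry, for $n\geq2$.

\begin{proof}
Let $A=(K,Y)$ and write $\Gamma$ for $\Gamma(K)$. The hypothesis can be put in the following first-order form, so it holds over $K$:
\begin{itemize}
\item[($*$)] If $\delta\in\Gamma$ commutes with all elements of $\Gamma$ sufficiently near $1$, then $\delta=1$.
\end{itemize}
The field $K$ is a coordinate field for $T_\Gamma$. Conditions (C1)--(C3) follow from Example 1 after naming a point of $Y$. For (C4), extend the field $K$ of a given model to $\ext K$ as in Example 1, and extend $Y$ to $(Y\times\Gamma(\ext K))/\Gamma(K)$. By Theorem 4.1 we may therefore identify $K$, together with the action of $G$, with a field that is 0-definable in $B$. It remains to find $Y$ in $B$.

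Choose $e\in Y$. The elements of $A$ that are definable from $e$ form an elementary submodel $M$. Let $N$ be its match, and let $H=G_e=G_M=G_N$. For $\gamma\in\Gamma$, let $\hat\gamma\in G$ be the automorphism that fixes $K$ pointwise and sends $e\delta$ to $e\gamma\delta$ for all $\delta\in\Gamma$. Then $\gamma\mapsto\hat\gamma$ is an injective homomorphism, $h\hat\gamma h^{-1}=\widehat{h\gamma}$ for $h\in H$, and $G=\hat\Gamma H$.

Lemma 3.2 gives $B\subset\dcl(N\cup K)$. By saturation, there is a finite tuple $e'$ from $N$ such that the sorts of $B$ are covered by finitely many functions $f(e',\bar a)$, where $f$ is 0-definable and $\bar a$ ranges over tuples from $K$. Put $\phi(\gamma)=\hat\gamma e'$. Since $\hat\gamma f(e',\bar a)=f(\phi(\gamma),\bar a)$, the action of $\hat\gamma$ on $B$ is uniformly definable from $\phi(\gamma)$. It follows that $\phi$ is injective, and that there is a definable operation $\star$ with
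$$
\phi(\gamma)\star\phi(\delta)=\hat\gamma(\phi(\delta))=\phi(\gamma\delta).
$$
The map $\phi$ is $H$-equivariant. Its image is $Y'=Ge'$, which is a complete type. We will show that $\phi$ is definable in $B$.

Choose $\gamma_0\in\Gamma$ whose entries have transcendence degree $\dim\Gamma$ over $\mathbb Q$. Every subset of $\Gamma$ that is 0-definable in the field $K$ and contains $\gamma_0$ also contains a neighborhood of $\gamma_0$ in $\Gamma$, since its boundary in $\Gamma$ has smaller dimension. By saturation, the orbit $H\gamma_0$ contains such a neighborhood. The graph of $\phi$ over $H\gamma_0$ is a complete type over $N$, so by (F3) the map $\phi$ is definable on a neighborhood of $\gamma_0$. The equation $\phi(u)=\phi(\gamma_0^{-1})\star\phi(\gamma_0u)$ now shows that $\phi$ is definable on a neighborhood of $1$.

For $\gamma\in\Gamma$ and $y\in Y'$, consider the condition
\begin{equation}
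\label{near}
y\star\phi(u)=\phi(\gamma u\gamma^{-1})\star y\quad\text{for all $u\in\Gamma$ sufficiently near $1$.}
\end{equation}
It involves $\phi$ only near $1$, so it is expressed by a formula of $B$ with parameters. If $y=\phi(\delta)$, the equation in \eqref{near} says that $\delta u=\gamma u\gamma^{-1}\delta$, that is, that $\gamma^{-1}\delta$ commutes with $u$. By ($*$), condition \eqref{near} holds if and only if $y=\phi(\gamma)$. So the graph of $\phi$ is type-definable, and $\phi$ is definable by (F3).

The set $Y'$ is therefore definable, as is the action $(y,\delta)\mapsto y\star\phi(\delta)$ of $\Gamma$ on it. The map $ge\mapsto ge'$ is a $G$-equivariant bijection $Y\to Y'$. It sends $e\gamma$ to $\phi(\gamma)$, so it carries one action to the other. Thus $Y'$ and its action are $G$-invariant, and hence 0-definable. Proposition 3.1 completes the proof.
\end{proof}

By the remark following Proposition 3.1, Theorem 6.1 applies equally to any Morita equivalent formulation of these geometries. For instance, every theory that is categorically equivalent to Euclidean geometry is Morita equivalent to it.

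\subsection{A counterexample}

The hypothesis of Theorem 6.1 cannot simply be omitted. For a real closed field $K$, let $U_n$ and $SU_n$ denote the unitary and special unitary groups over $K(\sqrt{-1})$, regarded as groups of matrices over $K$. Define\footnote{For compact Lie groups that are closely related in this way without being isomorphic, see Baum (1967).}
$$
\Gamma_1=U_5,\qquad\Gamma_2=\{(X,w)\in U_5\times U_1:\det X=w^3\}.
$$

\begin{theorem}
The theories $T_{\Gamma_1}$ and $T_{\Gamma_2}$ are categorically equivalent but not Morita equivalent.
\end{theorem}

\begin{proof}
The surjective homomorphisms $(X,z)\mapsto zX$ and $(X,z)\mapsto(z^3X,z^5)$ show that
$$
\Gamma_k\cong(SU_5\times U_1)/\{(\zeta I,\zeta^{-k}):\zeta^5=1\}\qquad(k=1,2).
$$
Let $\mu$ be the group of roots of unity whose order is a power of $5$. It is canonically a subgroup of every $U_1(K)$. Since $\mu$ is divisible, there is a retraction of groups $U_1(\R)\to\mu$. Composing it with the standard part map $U_1(K)\to U_1(\R)$ gives a retraction $r:U_1(K)\to\mu$ that is natural in $K$. The map $z\mapsto z\,r(z)$ is the identity on the kernel of $r$ and is squaring on $\mu$, so it is an automorphism of $U_1(K)$. Together with the identity on $SU_5$, it induces an isomorphism $\Gamma_1(K)\to\Gamma_2(K)$ that is natural in $K$.

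Every model of $T_\Gamma$ is isomorphic to one of the form $(K,\Gamma(K))$. Real closed fields are model complete, so an arrow $(K,\Gamma(K))\to(K',\Gamma(K'))$ is given by a field embedding $\sigma:K\to K'$ and an element $\gamma\in\Gamma(K')$, acting by $\delta\mapsto\gamma\,\sigma(\delta)$. Hence $\Mod(T_\Gamma)$ depends, up to equivalence, only on the functor $K\mapsto\Gamma(K)$ from real closed fields to abstract groups. So the two theories are categorically equivalent.

Suppose that they were Morita equivalent. Let $(K',Y')$ be the model of $T_{\Gamma_2}$ that corresponds to $(\R,\Gamma_1(\R))$. It is 0-definable in that model, and so it is definable in the real field. A real closed field that is definable in $\R$ is definably isomorphic to $\R$ (Otero et al.\ 1996), so we may take $K'=\R$. The field $\R$ has no nontrivial automorphisms. The common automorphism group of the two models is therefore isomorphic to both $\Gamma_1(\R)$ and $\Gamma_2(\R)$. After choosing $y\in Y'$, the resulting isomorphism $\theta:\Gamma_1(\R)\to\Gamma_2(\R)$ is given by $\hat\gamma y=y\,\theta(\gamma)$, where $\hat\gamma$ is as in the proof of Theorem 6.1. So $\theta$ is semialgebraic. Being a measurable homomorphism of Lie groups, it is continuous.

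Now $\theta$ restricts to continuous automorphisms of the commutator subgroup $SU_5$ and of the center $U_1$. The first sends $\zeta I$ to $\zeta^{\pm1}I$, and the second sends $\zeta$ to $\zeta^{\pm1}$. But in $\Gamma_k$ the element $\zeta I$ of $SU_5$ is equal to the element $\zeta^k$ of $U_1$. It follows that $2\equiv\pm1\pmod 5$, a contradiction.
\end{proof}

\section{Conclusion}

The known counterexamples show that a category of models can omit a great deal of information about a theory. We have seen that it omits none, up to Morita equivalence, for the theories of the real, complex and $p$-adic numbers or for the classical geometries. For these theories one does not need to add ultraproducts or a topology to the category, or to require that an equivalence be definable. Every equivalence with the category of models of another first-order theory already comes from a translation. This gives a precise form to the hope of Barrett and Halvorson that the two criteria are not far apart, and it does so for the kind of theory that motivated their question.

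Theorem 6.2 shows that the agreement has limits even among geometries. The field of coordinates is always recovered, but a symmetry group with a center need not be. Our conditions are sufficient, and we do not claim that they are necessary. We have not characterized the groups $\Gamma$ for which $T_\Gamma$ is determined by its category of models, or the o-minimal theories that are so determined. Nor have we treated fields of positive characteristic, where the binomial series used in the appendix are not available.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andr\'eka, H., Madar\'asz, J., N\'emeti, I., and Sz\'ekely, G. (2024). Testing definitional equivalence of theories via automorphism groups. \textit{Review of Symbolic Logic}, 17. arXiv:2211.14232.
\item Awodey, S. and Forssell, H. (2013). First-order logical duality. \textit{Annals of Pure and Applied Logic}, 164:319--348.
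\item Barrett, T. W. and Halvorson, H. (2016). Morita equivalence. \textit{Review of Symbolic Logic}, 9:556--582. Theorem numbers refer to arXiv:1506.04675.
\item Baum, P. F. (1967). Local isomorphism of compact connected Lie groups. \textit{Pacific Journal of Mathematics}, 22:197--204.
\item Ben Yaacov, I. (2022). Reconstruction of non-$\aleph_0$-categorical theories. \textit{Journal of Symbolic Logic}, 87. arXiv:2102.01973.
\item Bodirsky, M., Evans, D., Kompatscher, M., and Pinsker, M. (2018). A counterexample to the reconstruction of $\omega$-categorical structures from their endomorphism monoid. \textit{Israel Journal of Mathematics}, 224:57--82.
\item Boissonneau, B., De Mase, A., Jahnke, F., and Touchard, P. (2025). Growing spines ad infinitum. arXiv:2501.10531.
\item Campion, T., Cousins, G., and Ye, J. (2021). Classifying spaces and the Lascar group. \textit{Journal of Symbolic Logic}, 86. arXiv:1808.04915.
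\item van den Dries, L. (1989). Dimension of definable sets, algebraic boundedness and Henselian fields. \textit{Annals of Pure and Applied Logic}, 45:189--209.
\item van den Dries, L. (1998). \textit{Tame Topology and O-minimal Structures}. Cambridge University Press.
\item van den Dries, L. (2014). Lectures on the model theory of valued fields. In \textit{Model Theory in Algebra, Analysis and Arithmetic}, Lecture Notes in Mathematics 2111. Springer.
\item Evans, D. and Lascar, D. (1997). The automorphism group of the field of complex numbers is complete. In \textit{Model Theory of Groups and Automorphism Groups}. Cambridge University Press.
\item Hudetz, L. (2019). Definable categorical equivalence. \textit{Philosophy of Science}, 86:47--75.
\item Johnson, W. (2020). Dp-finite fields VI: the dp-finite Shelah conjecture. arXiv:2005.13989.
\item Junker, M. and Koenigsmann, J. (2010). Schlanke K\"orper (slim fields). \textit{Journal of Symbolic Logic}, 75:481--500.
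\item Lascar, D. (1982). On the category of models of a complete theory. \textit{Journal of Symbolic Logic}, 47:249--266.
\item Lascar, D. (2002). Automorphism groups of saturated structures; a review. In \textit{Proceedings of the International Congress of Mathematicians}, Beijing. arXiv:math/0304205.
\item Madar\'asz, J., Stannett, M., and Sz\'ekely, G. (2025). Definable coordinate geometries over fields, part 1: theory. arXiv:2507.10279.
\item Makkai, M. (1987). Stone duality for first order logic. \textit{Advances in Mathematics}, 65:97--170.
\item Otero, M., Peterzil, Y., and Pillay, A. (1996). On groups and rings definable in o-minimal expansions of real closed fields. \textit{Bulletin of the London Mathematical Society}, 28:7--14.
\item Schwabh\"auser, W., Szmielew, W., and Tarski, A. (1983). \textit{Metamathematische Methoden in der Geometrie}. Springer.
\item Tent, K. and Ziegler, M. (2012). \textit{A Course in Model Theory}. Cambridge University Press.
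\item Weatherall, J. O. (2021). Why not categorical equivalence? In \textit{Hajnal Andr\'eka and Istv\'an N\'emeti on Unity of Science}. Springer.
\item Weil, A. (1955). On algebraic groups of transformations. \textit{American Journal of Mathematics}, 77:355--391.
\item Wilkie, A. J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \textit{Journal of the American Mathematical Society}, 9:1051--1094.
\end{list}

\section*{Appendix}

Here we prove Proposition 4.1. Let $T$ be the complete theory of a henselian field of characteristic zero. For a field $k$ and an ordered abelian group $\Delta$, let $k((\Delta))$ be the field of Hahn series $\sum_{\epsilon\in\Delta}a_\epsilon s^\epsilon$ with well-ordered support. Its natural valuation is henselian, with residue field $k$ and value group $\Delta$. We use three results from the literature.
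\begin{itemize}
\item[(H1)] In a model of $T$, an element of the field that is definable over a subfield is algebraic over that subfield (van den Dries 1989; Junker and Koenigsmann 2010).
\item[(H2)] An embedding of henselian valued fields of residue characteristic zero is elementary if the induced embeddings of residue fields and value groups are elementary. This is the Ax--Kochen--Ershov theorem (see van den Dries 2014).
\item[(H3)] For every model $k$ of $T$ there is a nontrivial ordered abelian group $\Delta$ such that $k\prec k((\Delta))$ as fields (Boissonneau et al.\ 2025).
\end{itemize}

\begin{proof}[Proof of Proposition 4.1]
Condition (C1) is trivial. It is enough to check (C2) and (C3) in a universal domain $K$, for a function defined over a small model $M$. By saturation, $K$ contains $n+1$ elements that are algebraically independent over $M$. By (H1) they are not definable over $M$ together with any $n$ elements. This gives (C2).

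Let $\sigma$ be an automorphism of $K$ that is definable over $M$. By (H1), each pair $(a,\sigma a)$ is a zero of some nonzero polynomial over $M$. By saturation finitely many polynomials suffice, and so their product vanishes on the whole graph of $\sigma$. The Zariski closure of the graph is thus a proper algebraic subgroup of the additive plane. In characteristic zero such a subgroup is a linear subspace. It contains $(1,1)$, so it is the diagonal. This gives (C3).

We turn to (C4). Apply (H3) to an $\aleph_1$-saturated model $k$. By (H2) we may replace $\Delta$ by a countable elementary subgroup. We claim that $M\prec M((\Delta))$ for every model $M$ of $T$. If $M$ is countable, we may assume that $M\prec k$. Then $M\prec k((\Delta))$, and $M((\Delta))\prec k((\Delta))$ by (H2), so the claim follows. In general, each finite tuple of $M$ lies in a countable $M_1\prec M$, and $M_1\prec M_1((\Delta))\prec M((\Delta))$. So the tuple has the same type in $M$ as in $M((\Delta))$.

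Let $\ext M$ be the relative algebraic closure in $M((\Delta))$ of the subfield generated by $M$ and the monomials $s^\epsilon$. It has cardinality $|M|$. It is henselian, with residue field $M$ and value group $\Delta$. By (H2) it is an elementary subfield of $M((\Delta))$, and so $M\prec\ext M$. For an arrow $f:M\to M'$, define $\ext f$ by applying $f$ to coefficients. This map is elementary by (H2), and the construction is functorial.

Fix a positive $\delta\in\Delta$ and put $t=s^{-\delta}$. Since $\Delta$ is torsion-free and $\mathbb Q$ is divisible, there is a homomorphism $\chi:\Delta\to\mathbb Q$ with $\chi(\delta)=-1$. For $c\in M$ define
$$
\tau_c\Big(\sum_\epsilon a_\epsilon s^\epsilon\Big)=\sum_\epsilon a_\epsilon s^\epsilon\,(1+cs^\delta)^{\chi(\epsilon)},
$$
where the powers are expanded as binomial series. If $W$ is the support of the original series, then $W+\mathbb N\delta$ is well-ordered and each of its elements arises in only finitely many ways. So the sum is well defined. The map $\tau_c$ respects infinite sums and is multiplicative on monomials, so it is a ring homomorphism. It fixes $M$, and $\tau_c(t)=s^{-\delta}(1+cs^\delta)=t+c$.

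Writing $q=\chi(\epsilon)$ and using $\tau_c(s^\delta)=s^\delta/(1+cs^\delta)$, we compute
$$
\tau_c\tau_d(s^\epsilon)=s^\epsilon(1+cs^\delta)^q\Big(1+\frac{ds^\delta}{1+cs^\delta}\Big)^q=s^\epsilon\big(1+(c+d)s^\delta\big)^q=\tau_{c+d}(s^\epsilon).
$$
Since $\tau_0$ is the identity, $c\mapsto\tau_c$ is an action by automorphisms. Each $\tau_c(s^\epsilon)$ is algebraic over $M(s^\epsilon,s^\delta)$, so the action preserves $\ext M$. Finally, the binomial coefficients are rational numbers, so $\ext f\circ\tau_c=\tau_{f(c)}\circ\ext f$. This establishes (C4).
\end{proof}

\end{document}
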